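# Lattice modulation spectroscopy of one-dimensional quantum gases beyond linear response: Exact scaling function of the absorbed energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear response, a Tomonaga-Luttinger liquid in a modulated optical lattice absorbs a power proportional to $\omega^3$. We obtain the absorbed energy to all orders in the modulation amplitude, in the low-frequency limit where the drive competes with band curvature. It is an explicit universal function of time, amplitude and temperature, and it involves only one additional parameter, the effective mass. The $\omega^3$ law and the parametric instability of the linear theory are two of its limits. At nonzero temperature there is a threshold amplitude, below which we give the stationary absorbed power in closed form. At zero temperature the threshold vanishes, but the growth rate is exponentially small in the inverse amplitude instead of linear in the amplitude. The $\omega^3$ law therefore holds for exponentially long times, and its first nonlinear correction is linear in $\omega$.

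## I. Introduction

Modulating the depth of an optical lattice and recording the deposited energy is a standard way of probing cold atomic gases [1,2]. In one dimension, the gapless phases of these gases are Tomonaga-Luttinger liquids (TLL), with a sound velocity $u$ and a Luttinger parameter $K$ [3]. Citro, Demler, Giamarchi, Knap and Orignac [4] showed that a TLL of length $L$ at temperature $T$, driven at a low frequency $\omega$, absorbs in linear response the bulk power

$$
\mathcal P_0=\frac{L\,\eta^2\omega^3}{32u}\coth\frac{\omega}{4T}. \tag{1}
$$

Here $\eta$ is the relative modulation of $K$, and $\hbar=k_B=1$.

Beyond linear response, the linear TLL theory predicts a parametric instability [5–9]. Its phonons never decay, so the energy grows exponentially at the rate $\eta\omega/2$, however weak the drive. Equation (1) would then fail after about $1/\eta$ periods. Bukov and Heyl [8] argued qualitatively that band curvature should stop the growth once the density modulation is large. Quantitative treatments have used a phenomenological lifetime [10,11], an external bath [12], or the golden-rule thermal damping of a weakly interacting quasicondensate [13]. A low-energy phonon of an isolated liquid, however, is not a damped oscillator. It spreads over a narrow particle-hole continuum of fermionic quasiparticles, whose shape is known from nonlinear Luttinger liquid theory [14–18]. To our knowledge, the absorption of such a liquid has not been calculated beyond linear response.

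We carry out that calculation here. The main result, Eq. (10), extends Eq. (1) to all orders in the drive. It shows that curvature acts long before the density modulation is large. Below a threshold amplitude it removes the instability and leaves the stationary power of Eq. (14). At $T=0$ and weak drive, it makes the growth rate exponentially small.

As in Ref. [4], our input is the low-energy field theory of the gas, now with its irrelevant operators retained. Within that theory we derive Eq. (10) at every order of perturbation theory, uniformly in the system size, and obtain a series that converges for all times and amplitudes. For the resonant part of the Hamiltonian we also prove it without any expansion.

Section II defines the model and the scaling limit. Section III derives the scaling function. Section IV treats the stationary power, the threshold and the growth rate, and Sec. V concludes. The estimates are given in the appendices.

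## II. Model

### A. Refermionized representation

We consider a single-component gas with short-range interactions on a ring, at incommensurate filling. An example is the Bose-Hubbard chain of Ref. [4], with hopping $J_0+\delta J\cos\omega t$ for $t>0$. At low energy

$$
H_{\rm LL}=\int\frac{dx}{2\pi}\Big[uK(\partial_x\theta)^2+\frac uK(\partial_x\phi)^2\Big], \tag{2}
$$

and the drive modulates $u$ and $K$. We set $\eta=-\delta J\,\partial\ln K/\partial J_0$ and choose the sign of $\delta J$ so that $\eta>0$.

The right- and left-moving eigenmodes of Eq. (2) can be rewritten as fermionic quasiparticles $c_k$ and $\bar c_k$ [14,17,18]. We count each momentum from its Fermi point, along the direction of propagation. Then $H_{\rm LL}=\sum_k uk(c_k^\dagger c_k+\bar c_k^\dagger\bar c_k)$, and the full low-energy Hamiltonian is

$$
H(t)=H_0+\eta\cos(\omega t)\,\frac{2\pi u}{L}\sum_{q\neq0}\rho_q\bar\rho_q+H_{\rm irr}(t), \tag{3}
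$$

$$
H_0=\sum_k\varepsilon_k\,(c_k^\dagger c_k+\bar c_k^\dagger \bar c_k),\qquad \varepsilon_k=uk+\frac{k^2}{2m},\qquad \rho_q=\sum_kc^\dagger_{k-q}c_k .
$$

The effective mass is fixed by thermodynamics, $1/m=(u/K)\,\partial(u\sqrt K)/\partial\mu$, where $\mu$ is the chemical potential [16,18]. We assume $1/m\ne0$. Its sign can be reversed by a particle-hole transformation, so we take $m>0$.

The term $H_{\rm irr}$ contains all other local operators that conserve momentum and the number of fermions on each branch. The modulation of $u$ adds a term $\zeta\cos(\omega t)H_{\rm LL}$ with $\zeta=O(\eta)$. We have removed it by the unitary transformation $\exp[i\zeta\sin(\omega t)H_{\rm LL}/\omega]$. This multiplies each interaction by a periodic factor $1+O(\eta)$, and the corrections are included in $H_{\rm irr}$.

The initial state is the thermal state of $H_0$, with occupations $f_k$. The absorbed energy $E(t)$ is the change in the expectation value of the unmodulated Hamiltonian.

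### B. Scaling limit

The drive creates pairs of phonons with momenta near $q_0=\omega/2u$, with matrix element $\eta\omega/4$. Each phonon is spread over a continuum of half-width

$$
w=\frac{q_0^2}{2m}=\frac{\omega^2}{8mu^2}. \tag{4}
$$

We take the low-frequency limit $\epsilon\equiv\omega/4mu^2\to0$ at fixed

$$
\lambda=\frac{\eta\omega}{4w}=\frac{2\eta\,mu^2}{\omega},\qquad \tau=\frac{4T}{\omega},\qquad s=wt . \tag{5}
$$

The length may have any value $L\ge2ut$, including $L\to\infty$. We use a cutoff $|k|<\kappa q_0$ and let $\kappa\to\infty$ after $\epsilon\to0$. At $T=0$ the result is the same for all $\kappa>1$.

In units $u=q_0=1$ we have $\omega=2$, $w=\epsilon$, $\varepsilon_k=k+\epsilon k^2$ and $\eta=2\lambda\epsilon$. An operator of scaling dimension $d$ has a coefficient $O(\epsilon^{d-2})$, with a further factor $\epsilon$ for each power of $\delta J$. The perturbations of $H_0$ thus fall into three classes:

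- (a) The drive displayed in Eq. (3), of order $\epsilon$.
- (b) The static dimension-three coupling between the branches, $(\epsilon/L)\sum_{q\ne0,k,k'}v_{qkk'}\,c^\dagger_{k-q}c_k\,\bar c^\dagger_{k'-q}\bar c_{k'}$, with $v$ bounded.
- (c) All other terms, static or periodic in time, of order $\epsilon^2$ or smaller.

The $q=0$ terms of (a) and (b) involve the fixed numbers of right and left movers and are omitted.

## III. Absorbed energy

### A. Reduction to ring diagrams

Since $t\sim1/\epsilon$, every order in (a) and (b) can contribute to $E/L$, whose leading term is of order $\epsilon$. We show in App. A that every diagram is $o(\epsilon)$, except for rings of particle-hole bubbles that all carry the same momentum $q$. Physically, the resonant momenta occupy a window of relative width $\epsilon$. Putting a few phonons in each resonant mode disturbs only a fraction $\epsilon$ of the available fermions, so Pauli blocking drops out.

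The rings are summed by treating particle-hole pairs as bosons, as in Sawada's form of the random phase approximation [19]. We show in App. B that class (b) and the counter-rotating terms drop out of this sum. What remains is an independent problem for each detuning $\delta=(uq-\omega/2)/w$. In the rotating frame, and in units of $w$, its Hamiltonian is

$$
\mathcal H_\delta=\int dx\,(\delta+x)(a_x^\dagger a_x+\bar a_x^\dagger\bar a_x)+\lambda\,(A\bar A+A^\dagger\bar A^\dagger),\qquad A=\int dx\sqrt{p(x)}\,a_x , \tag{6}
$$

and similarly for $\bar A$. The boson $a_x$ represents the pair with $k=q_0(1+x)/2$. The weight $p=(f_{k-q_0}-f_k)/2$ is the normalized phonon line shape. This weight and its Fourier transform are

$$
p(x)=\frac14\Big[\tanh\frac{x+1}{2\tau}-\tanh\frac{x-1}{2\tau}\Big],\qquad G(s)=\int dx\,p(x)e^{-ixs}=\frac{\pi\tau\sin s}{\sinh\pi\tau s}. \tag{7}
$$

Let $\mathcal V_\delta(x,y)$ be the coefficient of $\bar a_y^\dagger(0)$ in the Heisenberg operator $a_x(s)$. Appendix B gives

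$$
E=\omega\coth\frac{\omega}{4T}\;\sum_\delta\int dx\,dy\,|\mathcal V_\delta(x,y)|^2, \tag{8}
$$

where $\delta$ runs over a grid of spacing $2\pi u/Lw$.

### B. Scaling function

The equations of motion are

$$
\partial_sa_x=-i(\delta+x)a_x-i\lambda\sqrt{p(x)}\,\bar A^\dagger,\qquad 
\partial_s\bar a^\dagger_y=i(\delta+y)\bar a^\dagger_y+i\lambda\sqrt{p(y)}\,A .
$$

We solve them by iteration. A term leading from $\bar a_y^\dagger$ to $a_x$ changes branch $2j+1$ times and carries the factor $-i\lambda^{2j+1}$. An intermediate stay of duration $s'$ contributes $e^{-i\delta s'}G(s')$ on the right branch and $e^{i\delta s'}G(s')$ on the left. Let $\alpha$ and $\beta=s-\alpha$ be the total times spent on the two branches. Then

$$
\mathcal V_\delta(x,y)=-i\lambda\sqrt{p(x)p(y)}\int_0^sd\alpha\,e^{-i(\delta+x)\alpha+i(\delta+y)\beta}\sum_{j\ge0}\lambda^{2j}h_j(\alpha,x)h_j(\beta,-y), \tag{9}
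$$

where $h_0=1$ and

$$
h_j(\alpha,x)=\int_{s_l>0,\ s_1+\dots+s_j<\alpha}\ \prod_{l=1}^jG(s_l)\,e^{ixs_l}\,ds_l .
$$

The detuning enters Eq. (9) only through $e^{i\delta s}e^{-2i\delta\alpha}$. The functions $e^{-2i\delta\alpha}$ form a Fourier basis on an interval of length $Lw/2u\ge s$. Parseval's identity therefore performs the sum over $\delta$ in Eq. (8) exactly. Since $p$ is even, we obtain our main result:

$$
\boxed{
\begin{aligned}
&E(t)=\frac{\mathcal P_0}{w}\,\mathcal F(s,\lambda,\tau),\qquad \mathcal F=\int_0^sd\alpha\,\Psi(\alpha,s-\alpha),\\
&\Psi(\alpha,\beta)=\int dx\,dy\,p(x)p(y)\,\Big|\sum_{j\ge0}\lambda^{2j}h_j(\alpha,x)\,h_j(\beta,y)\Big|^2 .
\end{aligned}} \tag{10}
$$

Because $|G|\le1$, we have $|h_j(\alpha,x)|\le\alpha^j/j!$, and the series converges for all $\lambda$ and $s$. The function $\mathcal F$ contains no microscopic parameter. Interactions enter only through $u$, $m$ and $\eta$.

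### C. Known limits

For $\lambda\to0$, Eq. (10) gives $\mathcal F=s$, that is $E=\mathcal P_0t$. This is Eq. (1), including its prefactor and its thermal factor.

The linear TLL is the opposite limit, $\lambda\to\infty$ at fixed $\lambda s=\eta\omega t/4$. There $h_j\simeq\alpha^j/j!$ and $\Psi=I_0(2\lambda\sqrt{\alpha\beta})^2$, where $I_0$ is the modified Bessel function. Integrating $I_0(2z)^2=\sum_n\binom{2n}{n}z^{2n}/n!^2$ term by term gives

$$
E_{\rm TLL}(t)=\mathcal P_0\int_0^tdt'\,I_0(\eta\omega t'/2), \tag{11}
$$

which grows at the known rate $\eta\omega/2$. The bound on $h_j$ also shows that $E\le E_{\rm TLL}$ at all times and temperatures. In the scaling limit, curvature can only reduce the absorption.

## IV. Stationary absorption and instability

Long times mean $s\to\infty$ after $\epsilon\to0$. They are governed by the chiral Lindhard function

$$
\Pi(z)=\int\frac{p(x)\,dx}{z-x}=\frac12\Big[\psi\Big(\frac12+\frac{z+1}{2\pi i\tau}\Big)-\psi\Big(\frac12+\frac{z-1}{2\pi i\tau}\Big)\Big], \tag{12}
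$$

where $\psi$ is the digamma function and real arguments are approached from above. We define

$$
\Pi_{\max}(\gamma)=\sup_x|\Pi(x+i\gamma)|,\qquad \lambda_c=1/\Pi_{\max}(0). \tag{13}
$$

The long-time limits used below are justified in App. D.

### A. Stationary power below threshold

For $T>0$ and $\lambda<\lambda_c$, we may replace $h_j(\alpha,x)$ by its limit $[i\Pi(x)]^j$. The series in Eq. (10) becomes geometric, and $E/t$ tends to

$$
\boxed{\ \mathcal P=\frac{L\eta^2\omega^3}{32u}\coth\frac{\omega}{4T}\int\frac{p(x)\,p(y)\,dx\,dy}{|1+\lambda^2\,\Pi(x)\Pi(y)|^2}\ } \tag{14}
$$

The isolated liquid thus absorbs at a constant rate, without any external damping.

To expand Eq. (14), we use $\int p\,\Pi=-i\pi\int p^2$ and $\int p^2=\frac12[\coth(1/\tau)-\tau]$. This gives

$$
\frac{\mathcal P}{\mathcal P_0}=1+2\pi^2\Big(\frac{\eta\,mu^2}{\omega}\Big)^2\Big(\coth\frac{\omega}{4T}-\frac{4T}{\omega}\Big)^2+O(\lambda^4). \tag{15}
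$$

The small parameter of linear response is therefore $\eta\,mu^2/\max(\omega,T)$, which is much larger than $\eta$.

### B. Threshold

Since $i\Pi(x)=\int_0^\infty G(s)e^{ixs}ds$ and $|\sin s|\le s$, we have $\pi p(0)\le\Pi_{\max}(0)\le\int_0^\infty|G|\le\pi/4\tau$. The threshold amplitude $\eta_c=\lambda_c\omega/2mu^2$ then obeys

$$
\frac{8T}{\pi mu^2}\le\eta_c\le\frac{\omega}{\pi mu^2}\coth\frac{\omega}{8T}. \tag{16}
$$

For $\omega\ll T$ the two bounds coincide, and $\eta_c\simeq8T/\pi mu^2$ is independent of frequency.

For $T\ll\omega$ we use the fact that $\psi(\frac12+iy)-\ln(1+|y|)$ is bounded for real $y$. It gives $\Pi_{\max}(0)=\frac12\ln(1/\tau)+O(1)$, so that

$$
\eta_c\simeq\frac{\omega}{mu^2\ln(\omega/T)}. \tag{17}
$$

The threshold vanishes only logarithmically as $T\to0$.

### C. Growth rate above threshold

For $\lambda>\lambda_c$ the energy grows exponentially. The rate $\Gamma=w\limsup_{s\to\infty} s^{-1}\ln\mathcal F$ is

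$$
\Gamma=2\gamma w,\qquad\text{where}\quad\lambda\,\Pi_{\max}(\gamma)=1. \tag{18}
$$

At $T=0$ we have $\Pi(z)=\operatorname{arcoth}z$, and Eq. (18) is solved in App. E:

$$
\Gamma=
\begin{cases}
\dfrac{\omega^2}{4mu^2}\,\cot\dfrac{\omega}{2\eta\,mu^2}, & \lambda\ge\lambda_*,\\[3mm]
\dfrac{\omega^2}{2mu^2}\,\exp\Big(-\dfrac{\omega}{\eta\,mu^2}\Big)\,[1+O(\lambda)], & \lambda\to0 .
\end{cases} \tag{19}
$$

Here $1/\lambda_*$ is the smallest positive root of $\tan r=2r$, so $\lambda_*\approx0.858$.

For $\lambda\ge\lambda_*$ the fastest mode has $q=q_0$, and $\Gamma\to\eta\omega/2$ at large $\lambda$. Below $\lambda_*$ the fastest mode splits into two. At weak drive these approach $uq=\omega/2\pm w$, where the drive is resonant with an edge of the continuum.

A constant lifetime reproduces neither the splitting nor the exponentially small rate. It corresponds to $\Pi=1/(z+i\gamma_0)$, for which $\gamma=\lambda-\gamma_0$ and the fastest mode always has $q=q_0$.

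### D. Range of validity of the cubic law

Although the threshold vanishes at $T=0$, Eq. (1) lasts much longer than the linear TLL suggests. For any fixed $c<2$ and small $\lambda$, App. D gives

$$
E(t)=\mathcal P_0\,t\,[1+O(\lambda^2)]\qquad\text{for }\ wt\le e^{c/\lambda}, \tag{20}
$$

uniformly in time and temperature. Equation (11) departs from $\mathcal P_0t$ already at $wt\sim1/\lambda$.

At $T=0$, each Taylor coefficient of $\mathcal F/s$ in $\lambda$ still tends to the corresponding coefficient of Eq. (14). For $|x|<1$ we have $p=\frac12$ and $\Pi(x)=\operatorname{artanh}x-i\pi/2$. Hence $\int p\,\Pi=-i\pi/2$, $\int p\,\Pi^2=-\pi^2/6$ and $\int p\,|\Pi|^2=\pi^2/3$. The expansion is $1+\pi^2\lambda^2/2+\pi^4\lambda^4/6+\dots$, or

$$
\mathcal P=\frac{L}{32u}\Big[\eta^2\omega^3+2\pi^2\eta^4(mu^2)^2\,\omega+\frac{8\pi^4}{3}\,\frac{\eta^6(mu^2)^4}{\omega}+\dots\Big]. \tag{21}
$$

The term of order $\eta^{2n}$ scales as $\omega^{5-2n}$. The interaction-independent exponent of Ref. [4] is the first member of this sequence.

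## V. Summary and Outlook

We have calculated the energy absorbed by a modulated one-dimensional quantum liquid to all orders in the drive, in the low-frequency scaling limit. One universal function connects the $\omega^3$ law to the parametric instability. It fixes the stationary power, the threshold and the growth rate in terms of equilibrium quantities.

The crossover occurs at moderate parameters. For $\eta=0.1$ and $\omega=0.4\,mu^2$, one has $\epsilon=0.1$ and $\lambda=0.5$, and $1/w$ is about three periods of the drive. At $T=0$ the formulas of App. E give $\gamma\approx0.056$, nine times below the value $\gamma=\lambda$ of the linear theory. By Eq. (16), a temperature $T=0.1\,\omega$ already removes the instability. A direct test would be the collapse of $E/\mathcal P_0t$, measured at different interactions and frequencies, as a function of the variables of Eq. (5).

The result has three limitations. We have not derived the effective Hamiltonian (3) from a lattice model, and its nonresonant terms are controlled only order by order. At fixed $\epsilon$, heating eventually changes the fermion distribution, and Eq. (10) does not describe that stage. For $K\gg1$ the dimension-four terms have large coefficients, so the scaling regime requires very low frequencies.

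It would be interesting to follow the crossover from this regime to the Bogoliubov regime of Ref. [13]. The spinful and bounded systems considered in Ref. [4] are another natural extension.

## Appendix A: Power counting of diagrams

In the appendices we use units $u=q_0=1$. Constants $C$ may depend on $\lambda,\tau,s,\kappa$ and on the diagram, but not on $\epsilon$ or on $L\ge2s/\epsilon$.

We expand the change of $\langle H_{\rm LL}\rangle$ in nested commutators with the perturbations (a)–(c) and apply Wick's theorem. Only connected diagrams survive. Consider one with $n$ vertices, of which $n_c$ are of class (c).

By momentum conservation, vertex $j$ adds the same momentum $q_j$ to both branches. It oscillates at the frequency $\Omega_j=2q_j+2\sigma_j+O(\epsilon)$, where the integer $\sigma_j$ labels the harmonic of the drive. The innermost commutator, with $H_{\rm LL}$, is proportional to $q_n$, so $q_n\ne0$.

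Per unit length, the diagram equals $\epsilon^{n_c}$ times a normalized sum over momenta in a bounded region. The summand is a bounded function times

$$
I=\int_{0<s_1<\dots<s_n<s}e^{i\sum_j\Omega_js_j/\epsilon}\,d^ns=e^{s}\int\frac{d\nu}{2\pi}\,e^{-i\nu s}\prod_{j=0}^n\frac{i}{\nu+Z_j+i}, \tag{A1}
$$

with $Z_j=\sum_{l>j}\Omega_l/\epsilon$. The second form is the convolution theorem for the $n+1$ time intervals. It is a familiar tool in derivations of kinetic equations [20].

Suppose that the Wick contractions leave $r$ of the $q_j$ linearly independent. Then $r\ge1$, and $r$ of the partial sums $Q_j=\sum_{l>j}q_l$ are independent as well. We use these as summation variables.

The $O(\epsilon)$ terms in $\Omega_j$ shift $Z_j$ by a bounded amount. They change the modulus of each factor in Eq. (A1) by a bounded ratio and can be dropped in an upper bound. Because the momentum spacing is $O(\epsilon)$,

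$$
\frac1L\sum_{|Q|\le C}\frac1{|2Q/\epsilon+\nu'+i|}\le C\epsilon\ln\frac1\epsilon
$$

uniformly in real $\nu'$.

For $|\nu|\le C/\epsilon$ we apply this bound to the $r$ chosen factors. We integrate the factor $j=n$, for which $Z_n=0$, over $\nu$, and bound the other factors by 1. The region $|\nu|>C/\epsilon$ contributes $O(\epsilon^n)$, and $n\ge r$. Therefore

$$
\frac{|\text{diagram}|}{L}\le C\,\epsilon^{\,n_c+r}\,\ln^{r+1}\frac1\epsilon . \tag{A2}
$$

This is $o(\epsilon)$ unless $n_c=0$ and $r=1$.

If $n_c=0$, each vertex is the product of one right-moving and one left-moving bilinear. The contractions arrange these bilinears into $l$ closed fermion loops. Regard the loops as the nodes of a graph and the vertices as its edges. This graph is connected and bipartite.

The $q_j$ must sum to zero at each node. On a connected bipartite graph these conditions have rank $l-1$, so $r=n-l+1$. Every node has degree at least two, because $q_j\ne0$. Thus $r=1$ forces every degree to equal two, and the diagram is a ring of bubbles.

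Two further contributions are negligible by the same bound.

- The rest of the unmodulated Hamiltonian has coefficients $O(\epsilon)$. Each diagram for its change contains a time-integrated vertex that is either of class (c) or has $q_j\neq0$. Its contribution to $E/L$ is therefore $o(\epsilon)$.
- For $T>0$ we could start instead from the thermal state of the interacting Hamiltonian. This adds vertices integrated over an imaginary time $1/T=O(1)$. Each costs a factor $\epsilon$ and counts as class (c).

## Appendix B: Sum of the ring diagrams

A bubble is a two-point function of pair operators. For $q>0$ we substitute

$$
c^\dagger_{k-q}c_k\ \to\ \sqrt{f_{k-q}-f_k}\;a_{qk}.
$$

The boson $a_{qk}$ has frequency $\varepsilon_k-\varepsilon_{k-q}=q+\epsilon x_{qk}$, with $x_{qk}=q(2k-q)$, and thermal occupation $n_{qk}$. The identity $f_k(1-f_{k-q})=n_{qk}(f_{k-q}-f_k)$ shows that all bubbles are preserved. The terms (a) and (b) become quadratic in the bosons, and the connected diagrams of this quadratic model are exactly the rings.

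Different $q$ decouple. In the interaction picture, write $a(s)=\mathcal Ua+\mathcal V\bar a^\dagger$ and $\bar a^\dagger(s)=\mathcal V'a+\mathcal W\bar a^\dagger$, with matrices in the index $k$. Then

$$
\partial_s\mathcal V=-i\mathcal J\mathcal W,\qquad\partial_s\mathcal W=i\mathcal J^\dagger\mathcal V,\qquad \mathcal J=\sum_{\sigma=0,\pm1}e^{2i(q+\sigma)s/\epsilon}\mathcal J_\sigma(s). \tag{B1}
$$

The matrix $\mathcal J_0$ comes from class (b), and $\mathcal J_{\pm1}$ from the drive. They depend on $s$ only through the slow phases $e^{i(x_{qk}+x_{qk'})s}$. Since $(2\pi/L)\sum_k(f_{k-q}-f_k)\le q$, the Hilbert-Schmidt norms $\|\mathcal J_\sigma\|_2$ and $\|\partial_s\mathcal J_\sigma\|_2$ are at most $Cq$.

It follows that $\mathcal V$, $\mathcal W$ and their derivatives are bounded in operator norm. One integration by parts bounds the contribution of the harmonic $\sigma$ to $\|\mathcal V\|_2$ by $Cq\min(1,\epsilon/|q+\sigma|)$. With $\delta=(q-1)/\epsilon$ and $q\le2\kappa$, this gives

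$$
\|\mathcal V\|_2^2\le\frac{C}{1+\delta^2}. \tag{B2}
$$

The number of pairs created is

$$
\Delta N_q=\operatorname{tr}[(\mathcal U^\dagger\mathcal U-1)\,n]+\operatorname{tr}[\mathcal V^\dagger\mathcal V\,(1+n)],
$$

where $n$ is the diagonal matrix of occupations. The commutation relations imply that $\mathcal U^\dagger\mathcal U-1$ is nonnegative and has trace $\|\mathcal V\|_2^2$. Hence $\Delta N_q/\|\mathcal V\|_2^2$ lies between the smallest and the largest value of $1+2n_{qk}$.

The energy is $\sum_q2q\,\Delta N_q$. The product $q(1+2n_{qk})$ is bounded, and at fixed $\delta$ it tends to $\coth(1/\tau)$. By Eq. (B2), the detunings $|\delta|>W$ contribute $O(\epsilon/W)$ to $E/L$. It is therefore enough to take the limit at bounded $\delta$.

There, the same integration by parts removes the harmonics $\sigma=0$ and $\sigma=1$ with an error $O(\epsilon)$. The sums over $k$ become integrals with the weight $p(x)$, restricted to $|x|<2\kappa-1$. This gives Eqs. (6) and (8). The same estimates apply separately to each order of the iteration of Eq. (B1). Finally, the bound $|h_j|\le\alpha^j/j!$ allows us to let $\kappa\to\infty$ in Eq. (10).

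## Appendix C: Nonperturbative bound for the resonant Hamiltonian

We keep $H_0$ and the co-rotating part of the drive for $|\delta|\le W$. We fix $W$ and $\epsilon L\ge2s$, and in this appendix constants may also depend on them. We prove that the energy absorbed in this interacting fermion problem differs from its bosonic value by $O(\epsilon^{1/2})$. The energy itself is of order one in these units.

Let $M=L/2\pi$, which is proportional to $1/\epsilon$. The interaction-picture evolution $U(s)$ is generated by

$$
\mathcal H(s)=\lambda\sum_{|\delta|\le W}\big[X_q(s)\bar X_q(s)+\text{H.c.}\big],\qquad X_q(s)=\frac1{\sqrt M}\sum_ke^{-i(\delta+x_{qk})s}\,c^\dagger_{k-q}c_k .
$$

The sum over $q$ has a bounded number of terms. The proof uses number-operator estimates, in the spirit of rigorous work on the random phase approximation in three dimensions [21].

We represent the thermal state as the vacuum of doubled fermions [22], $c_k=\sqrt{1-f_k}\,d_k+\sqrt{f_k}\,e_k^\dagger$. Let $\mathcal N$ count the $d$ and $e$ quanta of both branches. The cutoff implies $\mathcal N\le CM$. We call

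$$
Y=M^{-1/2}\sum_{kk'}B_{kk'}\big(c_k^\dagger c_{k'}-\langle c_k^\dagger c_{k'}\rangle\big),\qquad\|B\|\le C,
$$

a fluctuation operator, and likewise on the left branch. The $X_q$ are of this type.

Normal ordering splits $Y$ into three parts, which change $\mathcal N$ by $0$ and $\pm2$. Each part $Y_i$ obeys

$$
\|Y_i\chi\|\le C\,\|(\mathcal N+1)^{1/2}\chi\| \tag{C1}
$$

for every state $\chi$. For the number-conserving part, this follows from $M^{-1/2}\mathcal N\le C\mathcal N^{1/2}$. For pair annihilation it follows from $\|B\|_2\le C\sqrt M$ and

$$
\Big\|\sum_{kk'}B_{kk'}e_kd_{k'}\chi\Big\|\le\sum_{k'}\Big(\sum_k|B_{kk'}|^2\Big)^{1/2}\|d_{k'}\chi\|\le\|B\|_2\,\|\mathcal N^{1/2}\chi\| .
$$

The factors $\sqrt f$ and $\sqrt{1-f}$ only reduce these norms. Pair creation follows by taking adjoints.

Each term of $\mathcal H$ changes $\mathcal N$ by at most four. Equation (C1) then gives $|\langle[\mathcal H,(\mathcal N+1)^n]\rangle|\le C_n\langle(\mathcal N+1)^n\rangle$ in any state. By Gronwall's inequality, $U$ and $U^\dagger$ increase each moment of $\mathcal N+1$ by at most a constant factor. Consequently, any product of a fixed number of evolved fluctuation operators has a vacuum expectation value bounded uniformly in $M$.

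The commutator of two fermion bilinears is again a bilinear. Thus

$$
[X_q(s),X^\dagger_{q'}(s')]=\delta_{qq'}\,g_q(s-s')+M^{-1/2}Y,\qquad [X_q(s),X_{q'}(s')]=M^{-1/2}Y',
$$

where $Y$ and $Y'$ are fluctuation operators and $g_q(s)=M^{-1}\sum_k(f_{k-q}-f_k)e^{-i(\delta+x_{qk})s}$.

Set $A_q(s)=U^\dagger(s)X_q(s)U(s)$. Differentiating $U^\dagger(s')X_q(s)U(s')$ with respect to $s'$ and integrating from $0$ to $s$ gives

$$
A_q(s)=X_q(s)-i\lambda\int_0^sds'\,g_q(s-s')\,\bar A_q^\dagger(s')+M^{-1/2}R_q(s). \tag{C2}
$$

The same equation holds with the branches exchanged. The remainder $R_q$ is a time integral of a bounded number of products of two evolved fluctuation operators.

Without $R_q$, these are the equations of the bosonic model, and their sources have the same two-point functions as in that model. They are linear Volterra equations with $|g_q|\le1$, so their resolvent is bounded on $[0,s]$. Hence $\langle A_q\bar A_q\rangle$ equals its bosonic value up to $O(M^{-1/2})$.

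In both models, $\partial_s\langle H_{\rm LL}\rangle=-4\lambda\sum_qq\operatorname{Im}\langle A_q\bar A_q\rangle$. The change in the curvature energy is $\epsilon\sqrt M$ times the expectation value of a fluctuation operator, so it is also $O(\epsilon^{1/2})$. This proves the claim. Taking $\epsilon\to0$, then $W\to\infty$ with Eq. (B2), and then $\kappa\to\infty$ yields Eq. (10).

## Appendix D: Long-time behavior

For $j\ge1$, the function $h_j(\alpha,\cdot)$ is the Fourier transform of the $j$-fold convolution of $G$ on the half-line, truncated to $[0,\alpha]$. Without truncation the transform is $(i\Pi)^j$. We use $p\le\frac12$, Plancherel's theorem and the bound $\int|\Pi(x+i\gamma)|^2dx\le2\pi\int_0^\infty G^2\le\pi^2$. For $\gamma\ge0$ they give

$$
\int dx\,p(x)|h_j(\alpha,x)|^2\le\frac{e^{2\gamma\alpha}}2\int dx\,|\Pi(x+i\gamma)|^{2j}\le\frac{\pi^2}{2}\,e^{2\gamma\alpha}\,\Pi_{\max}(\gamma)^{2j-2}. \tag{D1}
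$$

Whenever $\lambda\Pi_{\max}(\gamma)<1$, the triangle inequality then yields

$$
\big|\sqrt{\Psi(\alpha,s-\alpha)}-1\big|\le\frac{\pi^2\lambda^2\,e^{\gamma s}}{2\,[1-\lambda^2\Pi_{\max}(\gamma)^2]}. \tag{D2}
$$

*Stationary power.* For $\lambda<\lambda_c$ we take $\gamma=0$. By Eq. (D1), the series in Eq. (10) converges in mean square with the weight $p(x)p(y)$, uniformly in $\alpha$ and $\beta$. Each $h_j$ tends to $(i\Pi)^j$ in mean square. So $\Psi$ is bounded, and it tends to the integral in Eq. (14) as $\alpha,\beta\to\infty$. Averaging over $\alpha$ gives Eq. (14).

At $T=0$ the singularities of $\Pi$ are logarithmic. Every $\Pi^j$ with $j\ge1$ is still square integrable, which justifies Eq. (21) term by term.

*Exponentially long times.* At $T=0$ we have $\Pi=\frac12\ln[(z+1)/(z-1)]$, so

$$
\Pi_{\max}(\gamma)\le\frac12\ln\Big(1+\frac2\gamma\Big)+\frac\pi2 .
$$

The same bound holds at $T>0$, because $p$ is the zero-temperature box convolved with a probability density. We take $\gamma=1/s$ with $s\le e^{c/\lambda}$. Then $\lambda\Pi_{\max}\le c/2+O(\lambda)<1$, and Eq. (D2) gives Eq. (20).

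*Growth rate.* By the Poisson formula, $\Pi_{\max}$ is continuous and decreases strictly to zero. For $\lambda>\lambda_c$, Eq. (18) therefore has a unique root $\gamma>0$. Applying Eq. (D2) at any value larger than this root gives $\limsup s^{-1}\ln\mathcal F\le2\gamma$.

For the reverse inequality we take the Laplace transform of Eq. (9):

$$
\int_0^\infty ds\,e^{i\nu s}\,\mathcal V_\delta(x,y)=\frac{i\lambda\sqrt{p(x)p(y)}}{(\nu-\delta-x)(\nu+\delta+y)\,[1+\lambda^2\Pi(\nu-\delta)\Pi(\nu+\delta)]}. \tag{D3}
$$

The bracket has the product form familiar from parametric instabilities of coupled waves [23]. Since $p$ is even, at $\nu=i\gamma'$ it equals $1-\lambda^2|\Pi(\delta+i\gamma')|^2$. For any $0<\gamma_1<\gamma$, there is thus an interval of $\delta$ for which Eq. (D3) has a pole with $\operatorname{Im}\nu>\gamma_1$.

Plancherel's theorem gives $\pi\lambda^2\mathcal F=\int d\delta\,dx\,dy\,|\mathcal V_\delta|^2$. If $\int_0^\infty e^{-2\gamma_1s}\mathcal F\,ds$ were finite, Eq. (D3) would be analytic in $\operatorname{Im}\nu>\gamma_1$ for almost all $\delta,x,y$. This contradicts the existence of the pole and proves Eq. (18).

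## Appendix E: Growth rate at zero temperature

By Eq. (18), $\gamma$ is the largest value of $\operatorname{Im}z$ on the curve $|\Pi(z)|=r\equiv1/\lambda$. The real part of $z$ at that point is the detuning of the fastest mode.

At $T=0$, the function $\Pi=\operatorname{arcoth}z$ maps the upper half-plane onto the strip $-\pi/2<\operatorname{Im}\Pi<0$. Writing $\Pi=\xi-i\varphi$, the curve is

$$
z=\frac{\sinh2\xi+i\sin2\varphi}{\cosh2\xi-\cos2\varphi},\qquad\xi^2+\varphi^2=r^2,\qquad0<\varphi<\frac\pi2 . \tag{E1}
$$

By symmetry we may take $\xi\ge0$. Along the curve, $d\operatorname{Im}z/d\varphi$ has the sign of

$$
\tanh^2\xi-\tan^2\varphi+\frac{2\varphi}{\xi}\tan\varphi\tanh\xi .
$$

Solving this quadratic in $\tan\varphi$, we find that it has the sign of $1-R$, where

$$
R(\varphi)=\frac{\xi\coth\xi\,\tan\varphi}{\varphi+r}.
$$

The inequalities $1/\sin y\ge1/y+y/6$ and $1/\sinh y\ge1/y-y/6$ give

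$$
\frac{d\ln R}{d\varphi}=\frac2{\sin2\varphi}-\frac1{\varphi+r}-\frac\varphi\xi\Big(\frac1\xi-\frac2{\sinh2\xi}\Big)\ge\frac1\varphi-\frac1{\varphi+r}>0 .
$$

So $R$ increases from $R(0)=0$, and there are two cases.

If $r<\pi/2$ and $R(r)=\tan r/2r\le1$, the maximum lies at $\varphi=r$, $\xi=0$. Then $\delta=0$ and $\gamma=\cot(1/\lambda)$, which is the first line of Eq. (19).

Otherwise the maximum lies at the unique root of $R=1$. There $\xi\ne0$, so there are two fastest modes with opposite detunings. As $\lambda\to0$ we have $\xi=1/\lambda+O(\lambda)$, and Eq. (E1) gives $\operatorname{Im}z=2e^{-2/\lambda}\sin2\varphi\,[1+O(\lambda)]$. Hence $\gamma=2e^{-2/\lambda}[1+O(\lambda)]$ and $\delta\to\pm1$, which is the second line of Eq. (19).
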